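\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[3D Euler equations with transport noise: a short proof]{A short proof of global existence and non-uniqueness for 3D Euler equations with transport noise}
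\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler equations, transport noise, convex integration, stochastic pressure}

\begin{document}

\begin{abstract}
We give a short construction of global, probabilistically strong, H\"older continuous solutions to the 3D Euler equations with Stratonovich transport noise. Their kinetic energy is prescribed up to a stopping time that is large with high probability, and non-uniqueness in law follows. These are the main results of Hofmanov\'a, Lange and Pappalettera, with one necessary correction: the pressure has a martingale part, and we show by an example that the existence theorem is false without it. Our scheme superposes, with scalar coefficients, a fixed countable family of wave packets that solve the linear part of the stochastic equation exactly. Neither the noise nor the iterates are mollified.
\end{abstract}

\maketitle

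\section{Introduction}

Our subject is the Euler system with transport noise on the torus $\T^3=(\R/2\pi\Z)^3$:
\begin{align}\label{eq:euler}
\begin{cases}
du+(u\cdot\nabla)u\,dt+\sum_{k\in I}(\sigma_k\cdot\nabla)u\bullet dB^k+\nabla p\,dt+\sum_{k\in I}\nabla p_k\bullet dB^k=0,\\
\dvg u=0.
\end{cases}
\end{align}
The data are finitely many smooth divergence-free fields $\sigma_k$ and independent standard Brownian motions $B^k$ on a filtered space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ satisfying the usual conditions. The symbol $\bullet$ marks Stratonovich integrals, whose integrands are understood to be continuous semimartingales. We write $D_k\coloneqq\sigma_k\cdot\nabla$. A \emph{test process} is a semimartingale $h$ with $dh=H_0\,dt+\sum_kH_k\bullet dB^k$, where $h,H_0,H_k$ are progressively measurable and have continuous paths in $C^\infty(\T^3,\R^3)$.

\begin{definition}\label{def:sol}
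A progressively measurable process $(u,p,\{p_k\})$ with continuous paths in $L^2(\T^3)$ is a probabilistically strong, analytically weak solution of \eqref{eq:euler} if almost surely $\dvg u=0$ at all times and, for every test process $h$, the process $\int u\cdot h$ is a semimartingale with
\begin{align}\label{eq:weak}
d\!\int u\cdot h=\int\big[u\cdot(H_0+(u\cdot\nabla)h)+p\dvg h\big]dt+\sum_k\int\big[u\cdot(H_k+D_kh)+p_k\dvg h\big]\bullet dB^k.
\end{align}
\end{definition}

Hofmanov\'a, Lange and Pappalettera \cite{HLP} stated two results on this system:
\begin{itemize}
\item[\emph{i})] there are global H\"older continuous solutions whose kinetic energy follows a given profile up to a stopping time, which is large with high probability;
\item[\emph{ii})] uniqueness in law fails for infinitely many H\"older continuous initial data.
\end{itemize}
We prove both by a much shorter argument. One point of their formulation has to be corrected first: it sets $p_k=0$. The field $D_ku$ is in general not divergence free, and a term $\nabla p\,dt$ with $p$ continuous in time cannot cancel a martingale. The $p_k$ are in fact dictated by $u$, and with $p_k=0$ statement \emph{i}) is false for some $\sigma_k$ (Proposition~\ref{prop:counter}). The correction is invisible to divergence-free test processes, for which \eqref{eq:weak} is exactly the identity required in \cite{HLP}.

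\subsection{Flow transformation and reformulation of the problem}\label{ssec:flow}
The results of \cite{HLP} are phrased in Lagrangian variables. Let $\phi_{s,t}$ be the flow of
\begin{align}\label{eq:flow}
\phi_{s,t}(x)=x+\sum_k\int_s^t\sigma_k(\phi_{s,t'}(x))\bullet dB^k(t').
\end{align}
We use the following classical facts \cite[Section 3.3 and Chapter 4]{Ku}. The maps $\phi_{s,t}$ are measure preserving smooth diffeomorphisms, locally $1/3$-H\"older in $t$ together with their space derivatives. For smooth $f$, the process $Y=f\circ\phi_{s,t}^{-1}$ solves $dY+\sum_kD_kY\bullet dB^k=0$. If $Y$ is a semimartingale, smooth in space, with $dY=Y_0\,dt+\sum_kY_k\bullet dB^k$, then
\begin{align}\label{eq:chain}
d(Y\circ\phi_{s,t})=Y_0\circ\phi_{s,t}\,dt+\sum_k\big((Y_k+D_kY)\circ\phi_{s,t}\big)\bullet dB^k.
\end{align}

Put $\phi=\phi_{0,t}$, $(v,q,q_k)=(u,p,p_k)\circ\phi$ and $\nabla^\phi f=[\nabla(f\circ\phi^{-1})]\circ\phi$, and define $\dvg^\phi$ likewise. Then \eqref{eq:euler} becomes
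\begin{align}\label{eq:lagr}
dv+\dvg^\phi(v\otimes v)\,dt+\nabla^\phi q\,dt+\sum_k\nabla^\phi q_k\bullet dB^k=0,\qquad\dvg^\phi v=0.
\end{align}
Solutions of \eqref{eq:lagr} are defined as in Definition~\ref{def:sol}, with $\dvg^\phi v=0$ and
\begin{align}\label{eq:weak_v}
d\!\int v\cdot h=\int\big[v\cdot(H_0+(v\cdot\nabla^\phi)h)+q\dvg^\phi h\big]dt+\sum_k\int\big[v\cdot H_k+q_k\dvg^\phi h\big]\bullet dB^k.
\end{align}
The two notions are equivalent. Indeed, $h\mapsto h\circ\phi$ is a bijection of test processes. By \eqref{eq:chain} and a change of variables, \eqref{eq:weak_v} for $h\circ\phi$ is term by term \eqref{eq:weak} for $h$. Also $\int|v|^2=\int|u|^2$.

\subsection{Main results}

\begin{thm}[Global strong existence]\label{thm:ex}
Let $\vartheta=10^{-7}$. For all $\varkappa\in(0,1)$ and $T\in(0,\infty)$ there is a stopping time $\mathfrak t$ with $\mathbb P\{\mathfrak t\ge T\}\ge\varkappa$ such that the following holds. Whenever $e:[0,\infty)\to\R$ satisfies $\inf e\ge\underline e>0$ and $\|e\|_{C^{1/3}}\le\overline e<\infty$, the system \eqref{eq:lagr} has a global probabilistically strong, analytically weak solution such that almost surely
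\begin{align*}
v&\in C^{\vartheta}_{loc}([0,\infty),C(\T^3))\cap C_{loc}([0,\infty),C^{\vartheta}(\T^3)),\\
q,q_k&\in C^{2\vartheta}_{loc}([0,\infty),C(\T^3))\cap C_{loc}([0,\infty),C^{2\vartheta}(\T^3)),
\end{align*}
and $\int_{\T^3}|v(x,t)|^2dx=e(t)$ for every $t\in[0,\mathfrak t]$. The corresponding solution $(u,p,\{p_k\})$ of \eqref{eq:euler} has the same properties, and the initial datum is deterministic.
\end{thm}

\begin{thm}\label{thm:nonuniq}
If two profiles with the same bounds $\underline e,\overline e$ agree on an interval $[0,T']$, then the solutions constructed for them in Theorem~\ref{thm:ex} agree on $[0,T']$.
\end{thm}

Take $\varkappa>1/2$ and two profiles that agree on $[0,T/2]$ but not at $T$. The two solutions have the same initial datum and different laws. Varying $e(0)$ gives infinitely many such data.

Apart from the terms $q_k$, these theorems contain every assertion of \cite[Theorems 1.3 and 1.4]{HLP}, with the same order of quantifiers. There $e$ is of class $C^2$ and the exponent obtained is below $3\cdot10^{-9}$. If the $\sigma_k$ are constant, our $q_k$ vanish. In general no proof can remove them:

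\begin{prop}\label{prop:counter}
Every solution of \eqref{eq:euler} satisfies $\Delta p_k=-\dvg((u\cdot\nabla)\sigma_k)$. If the $\sigma_k$ are the six shears $\sin(x_a)\mathbf e_b$, $a\ne b$, then every solution with all $p_k=0$ has a velocity that is constant in space and time. Hence, for this noise, \cite[Theorem 1.3]{HLP} as literally stated fails for every profile that is not constant on $[0,T]$.
\end{prop}

The proof takes a few lines and is given in Appendix~\ref{app:pressure}.

\subsection{Bibliographic discussion}
Continuous and H\"older continuous Euler flows with prescribed energy were first built by De Lellis and Sz\'ekelyhidi \cite{DLS13,DLS14}. We take from them the Beltrami waves, the decomposition of the stress, and phases moving with a locally constant velocity. Space-time cells with sixteen rotated families of directions appear in Isett's work \cite{Is17}. Restarting the waves on short time intervals, with a stress frozen at one time, is a device of \cite{Is17,BDIS15}.

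For stochastic Euler equations with additive noise, convex integration up to a stopping time was used in \cite{HZZ22}, and the Onsager exponent was reached in \cite{LLZ25}. For transport noise, the closest work is \cite{HLP}, whose method was carried over to the Navier--Stokes equations in \cite{Pa23}. We keep two ideas of \cite{HLP}: parameters that grow fast enough to overtake any random constant, which makes the solution global, and the deduction of non-uniqueness from causal dependence on $e$. Gess and Lasarzik \cite{GL26} obtain probabilistically strong solutions for arbitrary $L^2$ data, in a dissipative measure-valued sense. That transport noise calls for a semimartingale pressure is well known \cite{MR04,SC21,GL26}, but we have not seen the consequence for \cite{HLP} recorded.

\subsection{Main novelties}
The scheme of \cite{HLP} mollifies the noise, controls the approximate flows by rough path theory, and gives up incompressibility along the iteration. The following choices make all this unnecessary.
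\begin{enumerate}
\item The building blocks solve the \emph{linear} stochastic equation exactly. Each iterate is then divergence free and has the right martingale part, and the noise enters only through one short-time estimate (Lemma~\ref{lem:linear}).
\item The velocity and the stress are frozen on each cell. The perturbation is therefore a combination, with scalar coefficients, of packets that do not depend on the iterate. It is adapted for free, and no space derivative of an amplitude is ever estimated.
\item The new stress consists of two errors instead of five. The identity \eqref{eq:curl} replaces the stationary phase lemma.
\end{enumerate}
Nothing from \cite{HLP} or from other convex integration papers is used without proof.

\subsection{Frequently used notation}
We write $\|f\|_r$ for the norm of $L^r(\T^3)$, $J=(1-\Delta)^{1/2}$ and $\|f\|_{m,r}=\|J^mf\|_r$. The dot product on $\C^3$ is bilinear. We fix $r\coloneqq10^8$ and set
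\[
X_t\coloneqq C^{1/3}([0,t],H^3(\T^3)),
\]
normed by the supremum plus the H\"older seminorm. This space is an algebra, uniformly in $t$, and $H^3\subset C^1$. The constants hidden in $\lesssim$ are deterministic and depend only on the $\sigma_k$ and on choices made once and for all. In particular they do not depend on $t$, on $e$, or on the parameters $\mu$ and $n$ below.

\section{Preliminaries and main iterative proposition}

\subsection{Two analytic tools}
Let $\Psi^m$ be the class of scalar or matrix pseudodifferential operators of order $m$ and type $(1,0)$ on $\T^3$. It contains $J^m$, and $\nabla\Delta^{-1}\in\Psi^{-1}$. Orders add under composition and are preserved by adjoints. If $M\in\Psi^m$, then $[D_k,M]\in\Psi^m$, because $D_k$ is scalar, and $M$ is bounded from $W^{s+m,r'}$ to $W^{s,r'}$ for all $s\in\R$ and $1<r'<\infty$. Operators in $\Psi^0$ are bounded on $C^\gamma$ for $0<\gamma<1$. See \cite[Chapters II and XI]{Ta}.

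Any $f\in C^1$ satisfies $|f|\ge\|f\|_\infty/2$ on a ball of radius comparable to $\|f\|_\infty/\|f\|_{C^1}$. Hence
\begin{align}\label{eq:interp}
\|f\|_\infty\lesssim\|f\|_r^{1-\theta}\|f\|_{H^3}^\theta,\qquad\theta\coloneqq\tfrac3{r+3}<3\cdot10^{-8}.
\end{align}

\subsection{Approximate solutions}
Let $\cP=\Id-\nabla\Delta^{-1}\dvg$ be the Leray projector, and define
\[
A_kf\coloneqq D_kf-\nabla\Delta^{-1}\dvg((f\cdot\nabla)\sigma_k),\qquad
\cR f\coloneqq\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^T.
\]
Then $A_k-D_k\in\Psi^0$ and $\cR\in\Psi^{-1}$. Call a field \emph{solenoidal} if it has zero divergence and zero mean. For solenoidal $f$ we have $\dvg D_kf=\dvg((f\cdot\nabla)\sigma_k)$, so $A_kf=\cP D_kf$ is solenoidal. Moreover $\cR f$ is symmetric and traceless, and $\dvg\cR f=f$.

An \emph{approximate solution} is a pair $(u,F)$ of adapted, real, solenoidal processes, with paths in $X_t$ for every $t$, such that
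\begin{align}\label{eq:approx}
du+\sum_kA_ku\bullet dB^k=F\,dt,\quad\text{that is,}\quad du=\Big(F+\frac12\sum_kA_k^2u\Big)dt-\sum_kA_ku\,dB^k.
\end{align}
Its \emph{Reynolds stress} is $R\coloneqq\cR(F+\cP\dvg(u\otimes u))$. Thus
\begin{align}\label{eq:reynolds}
F=\dvg R-\cP\dvg(u\otimes u),\qquad\|R\|_{X_t}\lesssim\|F\|_{X_t}+\|u\|_{X_t}^2.
\end{align}

\subsection{Main proposition}
Put $c_0\coloneqq3(2\pi)^3$.

\begin{prop}\label{prop:it}
There are a constant $\Gamma>0$ and an adapted non-decreasing process $N$ with values in $[1,\infty)$ with the following property. Let $\mu\ge2$ be an even integer and $(u,F)$ an approximate solution with stress $R$. Let $\rho$ be an adapted real process with locally $1/3$-H\"older paths and $\rho(t)\ge\Gamma\|R(t)\|_\infty$ for all $t$. Then there is an approximate solution $(u+w,F+G)$, with stress $R'$, such that almost surely, for every $t\ge0$,
\begin{align}
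\|w\|_{X_t}+\|G\|_{X_t}&\lesssim K^4\mu^{123},\label{eq:size}\\
\|w(t)\|_r&\lesssim\rho(t)^{1/2}+K^4/\mu,\label{eq:incr}\\
\|R'(t)\|_r&\lesssim K^4/\mu,\label{eq:stress}\\
\big|\,\|u(t)+w(t)\|_2^2-\|u(t)\|_2^2-c_0\rho(t)\big|&\lesssim K^4/\mu,\label{eq:energy}
\end{align}
where $K\coloneqq N(t)+\|u\|_{X_t}+\|F\|_{X_t}+\|\rho\|_{C^{1/3}([0,t])}^{1/2}$. Moreover, $(w,G)(t)$ depends on $(u,F,\rho)$ only through its restriction to $[0,t]$, and $(w,G)(0)$ is deterministic if $(u,F,\rho)(0)$ is.
\end{prop}

We first deduce the theorems from this proposition.

\begin{proof}[Proof of Theorems~\ref{thm:ex} and~\ref{thm:nonuniq}]
\emph{Step 1: the iteration.} Choose $L$ with $\mathbb P\{N(T)\le L\}\ge\varkappa$ and let
\[
\mathfrak t\coloneqq T\wedge\inf\{t\ge0:N(t)>L\}.
\]
This stopping time does not depend on $e$, and $\mathbb P\{\mathfrak t\ge T\}\ge\varkappa$. Let
\[
\mu_{n+1}\coloneqq\mu_n^{1000},\qquad\delta_n\coloneqq\mu_n^{-1/3},
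\]
where $\mu_0$ is an even integer with $\mu_0^{1/8}\ge L+\overline e$ and $\delta_0\le\underline e$, large enough to absorb the constants below. Start from $(u_0,F_0)=(0,0)$. Given $(u_n,F_n)$ with stress $R_n$, obtain $(u_{n+1},F_{n+1})$ from Proposition~\ref{prop:it} with $\mu=\mu_n$ and $\rho=\rho_n$, where
\[
c_0\rho_n\coloneqq\max\{c_0\Gamma\|R_n\|_\infty,\ d_n-\delta_n\},\qquad d_n\coloneqq e-\|u_n\|_2^2.
\]

Fix $\omega$ and $t$, and put $K_n\coloneqq N(t)+\overline e+\|u_n\|_{X_t}+\|F_n\|_{X_t}$. By \eqref{eq:reynolds}, $\|R_n\|_{X_t}+\|\rho_n\|_{C^{1/3}([0,t])}\lesssim K_n^2$. So the estimates of the proposition hold on $[0,t]$ with $K_n$ in place of $K$. In particular $K_{n+1}\le K_n^4\mu_n^{124}$, which means that $\kappa_n\coloneqq\log K_n/\log\mu_n$ satisfies
\[
\kappa_{n+1}\le(4\kappa_n+124)/1000.
\]
The right side is an increasing contraction with fixed point $124/996<1/8$. Hence there is $n_0=n_0(\omega,t)$ such that
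\begin{align}\label{eq:K}
K_n\le\mu_n^{1/8}\qquad\text{for all }n\ge n_0.
\end{align}
If $t<\mathfrak t$, then $K_0\le L+\overline e\le\mu_0^{1/8}$ and we can take $n_0=0$.

\emph{Step 2: stress and energy.} Let $n\ge n_0$. All bounds in this step hold on $[0,t]$. By \eqref{eq:stress} and \eqref{eq:K}, $\|R_{n+1}\|_r\lesssim\mu_n^{-1/2}$ and $\|R_{n+1}\|_{H^3}\lesssim K_{n+1}^2\le\mu_n^{250}$. Thus $\|R_{n+1}\|_\infty\lesssim\mu_n^{-2/5}$ by \eqref{eq:interp}. Using also \eqref{eq:energy}, and since $\mu_0$ is large,
\begin{align}\label{eq:small}
c_0\Gamma\|R_{n+1}\|_\infty\le\delta_n/2,\qquad|d_{n+1}-d_n+c_0\rho_n|\le\delta_n/4,\qquad\delta_{n+1}\le\delta_n/4.
\end{align}
As $c_0\rho_n\ge d_n-\delta_n$, we get $d_{n+1}\le5\delta_n/4$, and therefore
\begin{align}\label{eq:rho}
\rho_{n+1}\lesssim\delta_n.
\end{align}
Suppose in addition that $c_0\rho_n=d_n-\delta_n$. Then \eqref{eq:small} gives $|d_{n+1}-\delta_n|\le\delta_n/4$. So $d_{n+1}-\delta_{n+1}\ge\delta_n/2\ge c_0\Gamma\|R_{n+1}\|_\infty$, that is, $c_0\rho_{n+1}=d_{n+1}-\delta_{n+1}$. The additional assumption holds for $n=0$, since $R_0=0$ and $e\ge\delta_0$. By induction, $d_n\to0$ on $[0,\mathfrak t)$.

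\emph{Step 3: convergence.} For $n\ge n_0$ consider $w=u_{n+2}-u_{n+1}$. By \eqref{eq:incr}, \eqref{eq:K} and \eqref{eq:rho},
\[
\sup_{[0,t]}\|w\|_r\lesssim\mu_n^{-1/6},\qquad\|w\|_{X_t}\lesssim\mu_{n+2}^{1/8}=\mu_n^{125000}.
\]
So $\sup_{[0,t]}\|w\|_\infty\lesssim\mu_n^{-1/7}$ by \eqref{eq:interp}. Let $\mathcal C^\beta$ be the space of functions that are locally $\beta$-H\"older for the distance $|x-x'|+|t-t'|^{1/3}$. The $X_t$ norm controls the Lipschitz constant for this distance. Hence, for $\beta=10^{-6}$, the $\mathcal C^\beta$ norm of $w$ on $[0,t]$ is
\[
\lesssim\mu_n^{-(1-\beta)/7+125000\beta}\le\mu_n^{-1/100},
\]
which is summable. Almost surely, then, $u_n\to u$ in $\mathcal C^\beta$ and $R_n\to0$ locally uniformly on $\T^3\times[0,\infty)$.

The limit $u$ is adapted and solenoidal, and $u(0)$ is deterministic. By Step 2 and continuity, $\|u\|_2^2=e$ on $[0,\mathfrak t]$ when $\mathfrak t>0$. This event has positive probability, so the deterministic identity $\|u(0)\|_2^2=e(0)$ holds, which covers the case $\mathfrak t=0$.

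\emph{Step 4: the equation and the pressure.} Insert \eqref{eq:reynolds} in the It\^o form of \eqref{eq:approx} and let $n\to\infty$ in $H^{-2}$, the stochastic integrals converging in probability. We obtain
\[
du+\cP\dvg(u\otimes u)\,dt+\sum_kA_ku\bullet dB^k=0.
\]
This is \eqref{eq:euler} with
\[
p\coloneqq-\Delta^{-1}\dvg\dvg(u\otimes u),\qquad p_k\coloneqq-\Delta^{-1}\dvg((u\cdot\nabla)\sigma_k).
\]
The product rule for the $H^{-2}$-valued semimartingale $u$ and a test process gives \eqref{eq:weak}.

Let $6\vartheta<\gamma<\beta$. By interpolation, $u$ and $u\otimes u$ belong to $C^{\gamma/3}_{loc}C^{\beta-\gamma}_x\cap L^\infty_{loc}C^\beta_x$. Operators in $\Psi^0$ preserve this space, so $p,p_k\in\mathcal C^\gamma$. Composition with $\phi$ preserves $\mathcal C^\gamma$, because $\phi$ is locally Lipschitz for the distance of Step 3. Since $\gamma/3>2\vartheta$, both $(u,p,p_k)$ and $(v,q,q_k)$ have the stated regularity.

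\emph{Step 5: non-uniqueness.} The number $\mu_0$ depends on $e$ only through $\underline e$ and $\overline e$. By induction and the last sentence of Proposition~\ref{prop:it}, two profiles as in Theorem~\ref{thm:nonuniq} produce the same $(u_n,F_n,\rho_n)$ on $[0,T']$ for every $n$.
\end{proof}

\section{Convex integration scheme}\label{sec:scheme}

\subsection{Choice of parameters}
For an even integer $\mu\ge2$ let
\[
\tau\coloneqq\mu^{-12},\qquad\lambda\coloneqq\mu^{17}.
\]
We use waves of frequency $\lambda$ on cells of size $1/\mu$ in space and $\tau$ in time. During the life of a cell the noise moves points by about $\tau^{1/2}\ll1/\mu$, while $\lambda\tau\gg1$ makes it cheap to switch a wave on and off.

Fix $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$ and $\sum_{j\in\Z}\chi^2(\cdot-j)=1$. A \emph{cell} is a pair $Q=(l,j)$ with $l\in(\Z/\mu\Z)^3$ and $j\ge0$ an integer. Its \emph{parity} $\nu(Q)\in(\Z/2\Z)^4$ is $(l,j)$ modulo $2$. Let $\psi_Q(x)$ be the periodization of $\prod_{a=1}^3\chi(\frac{\mu x_a}{2\pi}-l_a)$, and put
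\[
\chi_Q(t)\coloneqq\chi(t/\tau-j),\qquad x_Q\coloneqq2\pi l/\mu,\qquad s_Q\coloneqq\max\{j-1,0\}\,\tau,\qquad I_Q\coloneqq[s_Q,(j+1)\tau].
\]
Then $\sum_Q\chi_Q^2\psi_Q^2=1$ for $t\ge0$. We call $Q$ \emph{active} at time $t\ge0$ if $|t/\tau-j|<1$, which implies $t\in I_Q$. At most $2\mu^3$ cells are active at any time. Distinct active cells of equal parity have the same $j$, and their functions $\psi_Q$ have disjoint supports.

\subsection{Beltrami waves}
The next lemma is a variant of the algebra in \cite{DLS13}.

\begin{lem}\label{lem:geom}
There are $\Gamma>0$, disjoint finite sets $\Lambda_\nu=-\Lambda_\nu\subset\Z^3\setminus\{0\}$, $\nu\in(\Z/2\Z)^4$, and unit vectors $E_\xi=\overline{E_{-\xi}}\in\C^3$, $\xi\in\Lambda\coloneqq\bigcup_\nu\Lambda_\nu$, such that $i\xi\times E_\xi=|\xi|E_\xi$ and:
\begin{itemize}
\item[$i$)] for $\xi,\xi'\in\Lambda$, the matrix $S_{\xi,\xi'}\coloneqq E_\xi\otimes E_{\xi'}+E_{\xi'}\otimes E_\xi-(E_\xi\cdot E_{\xi'})\Id$ annihilates $\xi+\xi'$;
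\item[$ii$)] there are continuous functions $a_\xi(\rho,R)=a_{-\xi}(\rho,R)\in[0,\sqrt\rho]$, defined for symmetric traceless $R$ and $\rho\ge\Gamma|R|$, such that for every $\nu$
\[
\sum_{\xi\in\Lambda_\nu}a_\xi(\rho,R)^2\,E_\xi\otimes E_{-\xi}=\rho\,\Id-R.
\]
\end{itemize}
\end{lem}

\begin{proof}
The twelve vectors $\pm\mathbf e_a\pm\mathbf e_b$, $a<b$, avoid the third axis, and infinitely many rotations about that axis have rational entries. So we can choose, one after the other, sixteen such rotations that map this set to disjoint sets. Clearing a common denominator gives the $\Lambda_\nu$, which all lie on one sphere. With $\hat\xi=\xi/|\xi|$ and real unit vectors $b_\xi=b_{-\xi}\perp\xi$, let $E_\xi=(b_\xi+i\hat\xi\times b_\xi)/\sqrt2$. Then $i\xi\times E_\xi=|\xi|E_\xi$, $\xi\cdot E_\xi=0$ and $E_\xi\otimes E_{-\xi}+E_{-\xi}\otimes E_\xi=\Id-\hat\xi\otimes\hat\xi$.

For $i$), the triple product formula and $|\xi|=|\xi'|$ give
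\[
-S_{\xi,\xi'}(\xi+\xi')=E_{\xi'}\times(\xi\times E_\xi)+E_\xi\times(\xi'\times E_{\xi'})=-i|\xi|(E_{\xi'}\times E_\xi+E_\xi\times E_{\xi'})=0.
\]
For $ii$), the six matrices $\hat\xi\otimes\hat\xi$, $\xi\in\Lambda_\nu$, form a basis of the symmetric matrices, and $\sum_{\xi\in\Lambda_\nu}\hat\xi\otimes\hat\xi=4\,\Id$. So there are linear forms $\gamma_\xi=\gamma_{-\xi}$ with $\Sigma=\sum_{\xi\in\Lambda_\nu}\gamma_\xi(\Sigma)\,\hat\xi\otimes\hat\xi$ for all symmetric $\Sigma$, and $\gamma_\xi(\Id)=1/4$. Take $\Sigma=\rho\,\Id+2R$ and $a_\xi^2=\gamma_\xi(\Sigma)=\rho/4+2\gamma_\xi(R)$, which lies in $[0,\rho]$ if $\Gamma$ is large. The sum in $ii$) equals $\frac12((\tr\Sigma)\Id-\Sigma)=\rho\,\Id-R$.
\end{proof}

\subsection{The linear equation}
For short times the linear stochastic equation acts almost like composition with the flow, and almost commutes with pseudodifferential operators.

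\begin{lem}\label{lem:linear}
Let $s\ge0$. Suppose that either $\cA_k=D_k$ and $f$ is a smooth complex function, or $\cA_k=A_k$ and $f$ is a smooth complex solenoidal field. Then
\[
dY+\sum_k\cA_kY\bullet dB^k=0,\qquad Y(s)=f,
\]
has an adapted solution with paths in $C([s,s+1],C^\infty)$. It equals $f\circ\phi_{s,t}^{-1}$ in the first case and is solenoidal in the second. For $M\in\Psi^m$ and $0<\epsilon\le1$,
\begin{align}
\E\sup_{s\le t\le s+\epsilon}\|(MY(t))\circ\phi_{s,t}-Mf\|_{2r}^{2r}&\le C_M\big(\epsilon^{1/2}\|f\|_{m,2r}\big)^{2r},\label{eq:lin1}\\
\E\|Y\|_{C^{1/3}([s,s+1],H^3)}^{2r}&\le C\|f\|_{5,2r}^{2r},\label{eq:lin2}
\end{align}
with constants independent of $s$, $f$ and $\epsilon$.
\end{lem}

The proof is in Appendix~\ref{app:linear}.

\subsection{Wave packets}
For a cell $Q$ and $\xi\in\Lambda_{\nu(Q)}$ let
\[
f_{Q,\xi}\coloneqq\psi_Qe^{i\lambda\xi\cdot x},\qquad
W_{Q,\xi}\coloneqq\frac{\curl(f_{Q,\xi}E_\xi)}{\lambda|\xi|}=f_{Q,\xi}E_\xi+\frac{e^{i\lambda\xi\cdot x}}{\lambda|\xi|}\nabla\psi_Q\times E_\xi.
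\]
Let $g_{Q,\xi}$ and $V_{Q,\xi}$ be the scalar and the vector solution of Lemma~\ref{lem:linear} that start at time $s_Q$ from $f_{Q,\xi}$ and $W_{Q,\xi}$. We take $V_{Q,-\xi}=\overline{V_{Q,\xi}}$, as the operators $A_k$ are real. Note that $|g_{Q,\xi}|=\psi_Q\circ\phi_{s_Q,t}^{-1}$. As $\mu,Q,\xi$ vary, these processes form a countable family that depends on the noise alone.

\begin{prop}\label{prop:packets}
There is an adapted non-decreasing process $N$ with values in $[1,\infty)$ such that almost surely, for all $\mu,Q,\xi$ and $t\in I_Q$, the packets $g=g_{Q,\xi}$ and $V=V_{Q,\xi}$ satisfy
\begin{align}
\|V-gE_\xi\|_{2r}+\||g|-\psi_Q\|_{2r}+\|(\lambda^{-1}\nabla-i\xi)g\|_{2r}&\le N(t)\mu^{-4},\label{eq:P1}\\
\|(\nabla-i\lambda\xi)V\|_{-1,2r}+\tau^{-1}\|V\|_{-1,2r}&\le N(t)\mu^{-4},\label{eq:P2}\\
\|V\|_{C^{1/3}([s_Q,t],H^3)}&\le N(t)\mu^{86}.\label{eq:P3}
\end{align}
\end{prop}

\begin{proof}
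Drop the indices. We have $\|f\|_{1,2r}\lesssim\lambda$ and $\|W\|_{m,2r}\lesssim\lambda^m$ for $m=-1,0,5$, and
\[
\|W-fE\|_{2r}+\|(\lambda^{-1}\nabla-i\xi)f\|_{2r}+\|(\nabla-i\lambda\xi)W\|_{-1,2r}\lesssim\mu/\lambda.
\]
The bounds in negative norms hold because $W$ and $(\partial_a-i\lambda\xi_a)W$ are curls of fields of size $1/\lambda$ and $\mu/\lambda$.

Let $O(\epsilon)$ denote a random field $Z$ with $\E\sup_{I_Q}\|Z\|_{2r}^{2r}\lesssim\epsilon^{2r}$, and write $\phi=\phi_{s_Q,t}$, so that $g\circ\phi=f$. Applying \eqref{eq:lin1} with $M=\Id$, $\partial_a$, $J^{-1}\partial_a$ and $J^{-1}$, we get
\begin{align*}
(V-gE)\circ\phi&=W-fE+O(\tau^{1/2}),\\
\big((\lambda^{-1}\nabla-i\xi)g\big)\circ\phi&=(\lambda^{-1}\nabla-i\xi)f+O(\tau^{1/2}),\\
\big(J^{-1}(\nabla-i\lambda\xi)V\big)\circ\phi&=J^{-1}(\nabla-i\lambda\xi)W+O(\tau^{1/2}),\\
(J^{-1}V)\circ\phi&=O(\lambda^{-1}).
\end{align*}
The Burkholder--Davis--Gundy (BDG) inequality in \eqref{eq:flow} shows that $\phi(x)-x=O(\tau^{1/2})$. Hence $(|g|-\psi)\circ\phi=\psi-\psi\circ\phi=O(\mu\tau^{1/2})$. Now $\phi$ preserves measure and $\mu\tau^{1/2}=(\lambda\tau)^{-1}=\mu^{-5}$. So the suprema over $I_Q$ of the left sides of \eqref{eq:P1} and \eqref{eq:P2} are $\lesssim\mu^{-5}$ in $L^{2r}(\Omega)$. For \eqref{eq:P3}, the corresponding bound is $\lambda^5=\mu^{85}$, by \eqref{eq:lin2}.

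Let $N_{\mu,Q,\xi}(t)$ be the least number that can replace $N$ in \eqref{eq:P1}--\eqref{eq:P3} throughout $I_Q\cap[0,t]$, and zero if $t<s_Q$. It is adapted and non-decreasing, and we have shown that $\E N_{\mu,Q,\xi}(t)^{2r}\lesssim\mu^{-2r}$. For each $\mu$ there are $\lesssim(1+t)\mu^{15}$ cells with $s_Q\le t$. Thus $N\coloneqq1+\sup_{\mu,Q,\xi}N_{\mu,Q,\xi}$ satisfies
\[
\E(N(t)-1)^{2r}\lesssim(1+t)\sum_\mu\mu^{15-2r}<\infty.\qedhere
\]
\end{proof}

\subsection{The perturbation}\label{ssec:pert}
Let $\mu,u,F,R,\rho$ be as in Proposition~\ref{prop:it}. We freeze the data at the beginning of each cell,
\[
u_Q\coloneqq u(x_Q,s_Q),\qquad R_Q\coloneqq R(x_Q,s_Q),\qquad\rho_Q\coloneqq\rho(s_Q),
\]
and define, for $\xi\in\Lambda_{\nu(Q)}$ and $t\ge0$,
\begin{gather*}
c_{Q,\xi}(t)\coloneqq\chi_Q(t)\,a_\xi(\rho_Q,R_Q)\,e^{-i\lambda(t-s_Q)\xi\cdot u_Q},\\
w\coloneqq\sum_{Q,\xi}c_{Q,\xi}V_{Q,\xi},\qquad G\coloneqq\sum_{Q,\xi}\dot c_{Q,\xi}V_{Q,\xi}.
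\end{gather*}
Here and below, only active cells enter the sums. The coefficient $c_{Q,\xi}$ is smooth in $t$, constant in $x$ and $\mathcal F_{s_Q}$-measurable. It vanishes outside $I_Q$, and $c_{Q,-\xi}=\overline{c_{Q,\xi}}$. Hence $w$ and $G$ are adapted, real and solenoidal, and
\[
dw+\sum_kA_kw\bullet dB^k=G\,dt.
\]
So $(u+w,F+G)$ is an approximate solution. The fields $G$ and $\dvg R$ are solenoidal, so by \eqref{eq:reynolds} its stress is
\begin{align}\label{eq:decomp}
R'=\cR\cP\underbrace{\big[G+\dvg(u\otimes w+w\otimes u)\big]}_{\text{transport error}}+\cR\underbrace{\cP\dvg(w\otimes w+R)}_{\text{oscillation error}}.
\end{align}

\section{Iterative estimates}\label{sec:est}

Fix $\omega$ and $t$, and let $K$ be as in Proposition~\ref{prop:it}. Sums over $(Q,\xi)$ have $\lesssim\mu^3$ terms, and we often write $c,g,V$ without indices. Since $\|R\|_{X_t}\lesssim K^2$ and $\tau^{1/3}=\mu^{-4}$, for every active cell and every $x$ in the support of $\psi_Q$ we have
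\begin{equation}\label{eq:freeze}
\begin{gathered}
|c|\le\rho_Q^{1/2}\le K,\qquad|u_Q|\lesssim K,\qquad|\rho(t)-\rho_Q|\lesssim K^2\mu^{-4},\\
|u(x,t)-u_Q|\lesssim K/\mu,\qquad|R(x,t)-R_Q|\lesssim K^2/\mu.
\end{gathered}
\end{equation}

\subsection{Estimate on the perturbation}\label{ssec:size}
For every cell with $s_Q\le t$ we have $\|c\|_{C^2_t}\lesssim K(\tau^{-1}+\lambda K)^2\lesssim K^3\mu^{34}$. By \eqref{eq:P3}, the terms $cV$ and $\dot cV$, extended by zero, have norm $\lesssim K^4\mu^{120}$ in $X_t$. Only $\lesssim\mu^3$ of them contribute to an increment between two given times. This proves \eqref{eq:size}.

Next, we group the packets by direction:
\[
g_\xi\coloneqq\sum_{Q:\,\xi\in\Lambda_{\nu(Q)}}c_{Q,\xi}\,g_{Q,\xi},\qquad w_o\coloneqq\sum_{\xi\in\Lambda}g_\xi E_\xi.
\]
The cells in the first sum have equal parity, hence the same $s_Q$, so the $g_{Q,\xi}$ have disjoint supports. Therefore
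\begin{align}\label{eq:disjoint}
g_\xi g_{-\xi}=|g_\xi|^2=\sum_Q|c_{Q,\xi}|^2|g_{Q,\xi}|^2,\qquad|g_\xi|\le\max_Q\rho_Q^{1/2}\le K.
\end{align}
Summing \eqref{eq:P1} and \eqref{eq:P2} over the active cells gives
\begin{align}\label{eq:summed}
\|w-w_o\|_{2r}+\|(\lambda^{-1}\nabla-i\xi)g_\xi\|_{2r}+\|w\|_{-1,2r}\lesssim K^2/\mu.
\end{align}
Since $\rho_Q^{1/2}\lesssim\rho(t)^{1/2}+K\mu^{-2}$ by \eqref{eq:freeze}, we obtain \eqref{eq:incr}.

\subsection{Estimate on the transport error}

\begin{prop}\label{prop:trans}
$\|G+\dvg(u\otimes w+w\otimes u)\|_{-1,r}\lesssim K^3/\mu$.
\end{prop}

\begin{proof}
As $u_Q$ is constant and $\dvg V=0$, the transport error equals
\[
\sum_{Q,\xi}\big[\dot cV+c\,(u_Q\cdot\nabla)V\big]+\dvg\sum_{Q,\xi}c\,\big[(u-u_Q)\otimes V+V\otimes(u-u_Q)\big].
\]
By the choice of the phase of $c$, the first bracket is
\[
\dot\chi_Q\,a_\xi\,e^{-i\lambda(t-s_Q)\xi\cdot u_Q}\,V+c\,\big(u_Q\cdot(\nabla-i\lambda\xi)\big)V.
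\]
Since $|\dot\chi_Q|\lesssim\tau^{-1}$, \eqref{eq:P2} bounds it by $K^3\mu^{-4}$ in $W^{-1,r}$, up to a constant. So the first sum is $\lesssim K^3/\mu$.

In the second sum, \eqref{eq:P1} gives $\||V|-\psi_Q\|_r\lesssim K\mu^{-4}$. Also $\sum_Q\psi_Q\lesssim1$ over the active cells. By \eqref{eq:freeze},
\[
\Big\|\sum_{Q,\xi}|c|\,|u-u_Q|\,|V|\Big\|_r\lesssim K^2/\mu+\mu^3\cdot K^2\cdot K\mu^{-4}\lesssim K^3/\mu.\qedhere
\]
\end{proof}

\subsection{Estimate on the oscillation error}

\begin{prop}\label{prop:osc}
$\|\cP\dvg(w\otimes w+R)\|_{-1,r}+\big|\|w\|_2^2-c_0\rho(t)\big|\lesssim K^4/\mu$.
\end{prop}

\begin{proof}
Write $\approx$ for equality up to an error $\lesssim K^4/\mu$ in $L^r$. By \eqref{eq:disjoint}, \eqref{eq:summed} and H\"older's inequality,
\[
w\otimes w\approx w_o\otimes w_o=\sum_{\xi,\xi'\in\Lambda}g_\xi g_{\xi'}E_\xi\otimes E_{\xi'}.
\]
For the terms with $\xi'=-\xi$ we use \eqref{eq:disjoint} and replace $|g_{Q,\xi}|^2$ by $\psi_Q^2$. By \eqref{eq:P1}, this costs $\lesssim\mu^3K^2\cdot K\mu^{-4}$. Then Lemma~\ref{lem:geom}~$ii$) and \eqref{eq:freeze} give
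\[
\sum_\xi|g_\xi|^2E_\xi\otimes E_{-\xi}\approx\sum_Q\chi_Q^2\psi_Q^2(\rho_Q\Id-R_Q)\approx\rho(t)\Id-R.
\]
Symmetrizing the remaining terms in $(\xi,\xi')$, we arrive at
\begin{align}\label{eq:ww}
w\otimes w+R\approx\rho(t)\Id+\frac12\sum_{\xi+\xi'\ne0}g_\xi g_{\xi'}\big(S_{\xi,\xi'}+(E_\xi\cdot E_{\xi'})\Id\big).
\end{align}

Fix one of these finitely many pairs. Put $\eta=\xi+\xi'\ne0$, $S=S_{\xi,\xi'}$, $\zeta=g_\xi g_{\xi'}$ and $z=(\lambda^{-1}\nabla-i\eta)\zeta$. The Leibniz rule, \eqref{eq:disjoint} and \eqref{eq:summed} give $\|z\|_r\lesssim K^3/\mu$. Now $\curl z=i\eta\times\nabla\zeta$, and $S\eta=0$ by Lemma~\ref{lem:geom}~$i$). Hence
\begin{align}\label{eq:curl}
\dvg(\zeta S)=S\nabla\zeta=-|\eta|^{-2}S\big(\eta\times(\eta\times\nabla\zeta)\big)=i|\eta|^{-2}S(\eta\times\curl z),
\end{align}
so $\|\dvg(\zeta S)\|_{-1,r}\lesssim\|z\|_r$. Since $\cP\dvg$ annihilates scalar functions times $\Id$, the first bound follows from \eqref{eq:ww}.

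For the second bound, $\int z=-i\eta\int\zeta$ gives $|\int\zeta|\lesssim K^3/\mu$. It remains to integrate the trace of \eqref{eq:ww}, recalling that $\tr R=0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:it}}

Take $\Gamma$ from Lemma~\ref{lem:geom}, $N$ from Proposition~\ref{prop:packets}, and $(w,G)$ from Section~\ref{ssec:pert}. The bounds \eqref{eq:size} and \eqref{eq:incr} were proved in Section~\ref{ssec:size}. The operators $\cR$ and $\cR\cP$ are bounded from $W^{-1,r}$ to $L^r$, so \eqref{eq:stress} follows from \eqref{eq:decomp} and Propositions~\ref{prop:trans} and~\ref{prop:osc}. By \eqref{eq:summed},
\[
\Big|\int u\cdot w\Big|\le\|u\|_{H^1}\|w\|_{H^{-1}}\lesssim K^3/\mu,
\]
which together with Proposition~\ref{prop:osc} gives \eqref{eq:energy}. Finally, $(w,G)(t)$ uses $(u,F,\rho)$ only at the times $s_Q\le t$. At $t=0$ each active packet $V_{Q,\xi}$ equals the deterministic field $W_{Q,\xi}$. \qed

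\appendix

\section{The martingale part of the pressure}\label{app:pressure}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $\varphi\in C^\infty(\T^3)$ and take $h=\nabla\varphi$, constant in time, in \eqref{eq:weak}. The left side vanishes. The right side is the differential of a process of finite variation plus $\sum_kZ_k\,dB^k$, where
\[
Z_k=\int\big[u\cdot D_k\nabla\varphi+p_k\Delta\varphi\big].
\]
The quadratic variation $\sum_k\int Z_k^2\,dt$ is thus zero, and each continuous process $Z_k$ vanishes. By separability this holds almost surely for all $\varphi$ at once. Subtracting $\int u\cdot\nabla D_k\varphi=0$, we get $\int p_k\Delta\varphi=\int((u\cdot\nabla)\sigma_k)\cdot\nabla\varphi$. This is the first claim.

If $p_k=0$ and $\sigma_k=\sin(x_a)\mathbf e_b$, it reads $\partial_b(u^a\cos x_a)=0$. This holds for both $b\ne a$, so $u^a$ depends on $x_a$ only. Testing $\dvg u=0$ with functions of $x_a$ shows that $u^a$ is constant in space. Taking constant vectors $h$ in \eqref{eq:weak} shows that it is constant in time.

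Finally, a solution $(v,q)$ in the sense of \cite[Definition 1.2]{HLP} is a solution of \eqref{eq:lagr} with $q_k=0$. By Section~\ref{ssec:flow} and the above, its energy is constant. It cannot follow a non-constant profile on $[0,T]$ with positive probability.
\end{proof}

\begin{rmk}
The conflict can be traced in the proof of \cite{HLP}. In Section 4.5 there, the time derivative of the divergence corrector $w_c^1$ is bounded by means of the Besov scaling identity of Lemma C.7. For negative regularity and integrability close to $1$, that identity would force $\ell^{-3}f(\cdot/\ell)$, minus its mean, to tend to zero in distributions as $\ell\to0$. The limit is in fact $\int f$ times a Dirac mass minus its mean, and the lemma is applied to functions with $\int f\ne0$.
\end{rmk}

\section{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

\emph{Existence.} The scalar case was recalled in Section~\ref{ssec:flow}. In the vector case we use the usual Galerkin argument for the It\^o form
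\begin{align}\label{eq:ito}
dY=\frac12\sum_k\cA_k^2Y\,dt-\sum_k\cA_kY\,dB^k.
\end{align}
Fix $m$ and take scalar products and adjoints in $H^m$. The operator $Z_k=A_k+A_k^*$ is symmetric and belongs to $\Psi^0$, and $[Z_k,A_k]\in\Psi^0$. So for smooth $y$
\[
\mathrm{Re}(A_k^2y,y)+\|A_ky\|_{H^m}^2=\mathrm{Re}(A_ky,Z_ky)=\tfrac12\big(([Z_k,A_k]+Z_k^2)y,y\big)\le C_m\|y\|_{H^m}^2.
\]
Project \eqref{eq:ito} and $f$ onto the Fourier modes of length at most $n$. The solution $Y^n$ of this linear SDE is solenoidal. By It\^o's formula and Gronwall's lemma, $\E\|Y^n(t)\|_{H^m}^2\le C_m\|f\|_{H^m}^2$ on $[s,s+1]$. A subsequence therefore converges weakly in $L^2(\Omega\times[s,s+1],H^m)$ for every $m$. Lebesgue and It\^o integration are bounded linear maps, hence weakly continuous. So the limit is a progressively measurable solenoidal solution of \eqref{eq:ito}, and the right side of the equation provides a version with continuous paths in every $H^m$.

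\emph{Proof of \eqref{eq:lin1}.} For $M\in\Psi^m$ let
\[
M_k\coloneqq D_kM-M\cA_k=[D_k,M]-M(\cA_k-D_k)\in\Psi^m,\qquad M_{kk}\coloneqq(M_k)_k\in\Psi^m.
\]
Write $\phi=\phi_{s,t}$. By \eqref{eq:chain}, $d((MY)\circ\phi)=\sum_k((M_kY)\circ\phi)\bullet dB^k$. The same formula for $M_k$ identifies the It\^o correction, so
\[
d\big((MY)\circ\phi\big)=\sum_k\big((M_kY)\circ\phi\big)\,dB^k+\frac12\sum_k\big((M_{kk}Y)\circ\phi\big)\,dt.
\]
Apply the BDG and H\"older inequalities for each fixed $x$, then integrate in $x$. Since $\phi$ preserves measure and $M_k,M_{kk}$ map $W^{m,2r}$ to $L^{2r}$,
\begin{align}\label{eq:bdg}
\E\sup_{s\le t\le s+\epsilon}\|(MY)\circ\phi-Mf\|_{2r}^{2r}\le C_M\,\epsilon^{r-1}\,\E\int_s^{s+\epsilon}\|Y(t)\|_{m,2r}^{2r}\,dt.
\end{align}
This also holds with all processes stopped at a stopping time. Take first $M=J^m$, for which $\|(MY)\circ\phi\|_{2r}=\|Y\|_{m,2r}$, and stop when this norm reaches a large level. Gronwall's and Fatou's lemmas give
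\begin{align}\label{eq:moment}
\E\sup_{s\le t\le s+1}\|Y(t)\|_{m,2r}^{2r}\le C_m\|f\|_{m,2r}^{2r}.
\end{align}
Inserting this in \eqref{eq:bdg} proves \eqref{eq:lin1} for every $M$.

\emph{Proof of \eqref{eq:lin2}.} By \eqref{eq:ito}, the BDG inequality in $H^3$, and \eqref{eq:moment} with $m=5$,
\[
\E\|Y(t)-Y(t')\|_{H^3}^{2r}\le C|t-t'|^r\|f\|_{5,2r}^{2r}.
\]
Kolmogorov's continuity theorem gives \eqref{eq:lin2}, since $\frac13<\frac12-\frac1{2r}$. \qed

\end{document}
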